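\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof that alternating groups have self-dual\\ string C-group representations of high rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cunningham and Mixer proved that when $n=4m+3\geq 15$, the alternating group $A_n$ has at least $\lfloor \frac{n+9}{8}\rfloor$ self-dual string C-group representations of rank $2m$. Each is made by gluing a permutation group to its dual at one point. We give a short, computer-free proof of their theorem. The intersection condition for the glued group is reduced to a single condition on one half, which is then checked directly by writing the halves as groups of signed permutations.

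\medskip
\noindent MSC 20B25, 20D06, 52B11
\end{abstract}

\section{Introduction}

A \emph{string C-group} of rank $r$ is a group $\G$ with a list of generating involutions $\rho_0,\ldots,\rho_{r-1}$ such that $\rho_i$ and $\rho_j$ commute for $|i-j|\geq 2$, and such that the \emph{intersection condition}
\[
\langle \rho_i \mid i\in I\rangle\cap\langle \rho_j\mid j\in J\rangle=\langle \rho_k\mid k\in I\cap J\rangle
\]
holds for all $I,J\subseteq\{0,\ldots,r-1\}$. These are the automorphism groups of abstract regular polytopes \cite[Section 2E]{ARP}. We call $\G$ \emph{self-dual} if some automorphism of $\G$ reverses the list of generators.

For $n\geq 12$, Fernandes, Leemans and Mixer \cite{FLM12} represented $A_n$ as a string C-group of rank $\lfloor\frac{n-1}{2}\rfloor$, and with Cameron they showed that no higher rank occurs \cite{CFLM17}. Cunningham and Mixer recently found self-dual representations whose rank falls short of this bound by just one.

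\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{thm:main}
Let $m\geq 3$ and $n=4m+3$. Then $A_n$ has at least $\lfloor\frac{n+9}{8}\rfloor$ pairwise non-isomorphic representations as a self-dual string C-group of rank $2m$.
\end{theorem}

Their examples come from gluing a group of rank $m$ and degree $2m+2$ to its dual at a point. (Leemans and Mulpas \cite{LM} had used a similar gluing for symmetric groups.) The proof in \cite{CM} first shows that the halves are string C-groups and finds their isomorphism types, and then examines further intersections family by family. It relies on mixes and comixes, orientability, Jordan's theorem on primitive groups, several string C-groups from earlier papers, and computer checks of small cases.

Our purpose is to prove Theorem~\ref{thm:main} without any of these tools. We use the same examples, but we neither identify the halves nor prove beforehand that they are string C-groups. Instead we isolate one condition on a half, Hypothesis~\ref{hyp}, that yields all the required intersections at once. We verify it by looking at how the generators act on an array with two rows, and the small values of $m$ need no separate treatment. The only result we quote is the standard Proposition~\ref{prop:ARP}.

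The gluing and the examples are due to Cunningham and Mixer, and one of the halves goes back to \cite[Lemma 6.6]{FLM12}. We also take from \cite{CM} the device of deleting letters from a word (the proof of Theorem 3.7 there), the use of a two-coloring and of conjugates of a sign change (Proposition 5.2 and Theorem 5.3 there), and the use of types to tell the examples apart. The commutator calculation in Lemma~\ref{lem:alt} is classical; it is familiar from Bochert's bound on the order of a primitive group \cite[Section 3.3]{DM96}.

Section~\ref{sec:background} collects two preliminary facts. In Section~\ref{sec:glue} we describe the gluing and prove our criterion, and in Section~\ref{sec:families} we check that the halves satisfy it. Section~\ref{sec:conclusion} counts the examples and finishes the proof.

\section{Background}\label{sec:background}

\subsection{String C-groups}

A \emph{string group generated by involutions (sggi)} is a group $\G=\langle\rho_0,\ldots,\rho_{r-1}\rangle$ whose listed generators have order $2$ and satisfy $\rho_i\rho_j=\rho_j\rho_i$ for $|i-j|\geq 2$. We write
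\[
\G_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle ,
\]
which is the trivial group when $j<i$. The \emph{type} of $\G$ is the sequence of orders of the products $\rho_{k-1}\rho_k$, for $1\leq k\leq r-1$. Isomorphisms of sggis must respect the lists of generators, and so they preserve the type.

\begin{proposition}[{\cite[Proposition 2E16(a)]{ARP}}]\label{prop:ARP}
Let $\G$ be an sggi of rank $r\geq 2$. If $\G_{[0,r-2]}$ and $\G_{[1,r-1]}$ are string C-groups whose intersection is $\G_{[1,r-2]}$, then $\G$ is a string C-group.
\end{proposition}

We use this in the following form (compare \cite[Proposition 2.1]{CM}).

\begin{corollary}\label{cor:intervals}
An sggi $\G$ of rank $r$ is a string C-group provided that
\begin{equation}\label{eq:int}
\G_{[0,j]}\cap\G_{[i,r-1]}\leq\G_{[i,j]}\qquad\text{whenever } 1\leq i\leq j+1\leq r-1 .
\end{equation}
\end{corollary}

\begin{proof}
For $a<b$, condition \eqref{eq:int} gives $\G_{[a,b-1]}\cap\G_{[a+1,b]}=\G_{[a+1,b-1]}$. By Proposition~\ref{prop:ARP} and induction on $b-a$, every $\G_{[a,b]}$ is a string C-group.
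\end{proof}

\subsection{Permutation groups}

Permutations act on the right, and a permutation of a set is extended to any larger set by fixing the new points. A permutation group is \emph{even} if all of its elements are even.

\begin{lemma}\label{lem:alt}
Let $\Omega$ and $\Omega'$ be finite sets with $\Omega\cap\Omega'=\{v\}$. Suppose that $G\leq\Sym(\Omega)$ and $H\leq\Sym(\Omega')$ both move $v$, and let $O=vG\cup vH$. Then $\langle G,H\rangle$ contains $\Alt(O)$.
\end{lemma}

\begin{proof}
Take $g\in G$ and $h\in H$ such that $x=vg$ and $y=vh$ are different from $v$. On $\Omega'$, the permutation $g$ agrees with the transposition $\tau=(v,x)$. Therefore $g^{-1}h^{-1}g=\tau h^{-1}\tau$, and
\[
g^{-1}h^{-1}gh=\tau\,(h^{-1}\tau h)=(v,x)(y,x)
\]
is a $3$-cycle on $\{v,x,y\}$. So $\langle G,H\rangle$ contains $(v,x)(v,y)$ and $(v,y)(v,x)$ for all $x\in vG\setminus\{v\}$ and $y\in vH\setminus\{v\}$. Multiplying these in pairs, we obtain $(v,a)(v,b)$ for all $a,b\in O\setminus\{v\}$. Such products generate $\Alt(O)$, since the transpositions $(v,a)$ generate $\Sym(O)$.
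\end{proof}

\section{Gluing a group to its dual}\label{sec:glue}

\subsection{Description of the construction}

Throughout this section, $\La=\langle\rho_0,\ldots,\rho_{m-1}\rangle$ is an sggi that is an even, transitive permutation group on a finite set $\Omega$, and $v\in\Omega$ is a point fixed by $\rho_0,\ldots,\rho_{m-2}$. By transitivity, $\rho_{m-1}$ moves $v$.

Take a copy $\Omega'$ of $\Omega$ with $\Omega\cap\Omega'=\{v\}$, and let $\delta$ be the involution that fixes $v$ and exchanges every other point of $\Omega$ with its copy. Put $r=2m$ and
\[
\rho_{r-1-k}=\delta\rho_k\delta\qquad(0\leq k\leq m-1).
\]
We call $\G=\langle\rho_0,\ldots,\rho_{r-1}\rangle$ the \emph{double} of $\La$ at $v$.

\begin{proposition}\label{prop:double}
The double $\G$ is a self-dual sggi of rank $2m$, and $\G=\Alt(\Omega\cup\Omega')$.
\end{proposition}

\begin{proof}
If $k<m\leq l$ and $l-k\geq2$, then at least one of $\rho_k$ and $\rho_l$ fixes $v$, so their supports are disjoint and they commute. Thus $\G$ is an sggi, and conjugation by $\delta$ reverses its generators. Since $\G$ is even, the last claim follows from Lemma~\ref{lem:alt} applied to $\La$ and $\delta\La\delta$.
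\end{proof}

\subsection{When is the double a string C-group?}

For $1\leq i\leq m$, let $O_i$ be the orbit of $v$ under $\La_{[i,m-1]}$. In particular, $O_m=\{v\}$. Here is the one condition that we impose on $\La$.

\begin{hypothesis}\label{hyp}
Whenever $1\leq i\leq j+1\leq m$, and $\varphi\in\La_{[0,j]}$ agrees on $\Omega\setminus O_i$ with some $\lambda\in\La_{[i,m-1]}$, we have $\varphi\in\La_{[i,j]}$.
\end{hypothesis}

\begin{theorem}\label{thm:glue}
If $\La$ satisfies Hypothesis~\ref{hyp}, then its double $\G$ is a string C-group.
\end{theorem}

\begin{proof}
We verify \eqref{eq:int}. Conjugation by $\delta$ exchanges the conditions for $(i,j)$ and $(r-1-j,\,r-1-i)$, so it is enough to treat the cases $j<m$ and $i<m\leq j$. In both of them $i\leq m$.

Let $\varphi\in\G_{[0,j]}\cap\G_{[i,r-1]}$. Write $\varphi$ as a word in $\rho_i,\ldots,\rho_{r-1}$, and delete the letters $\rho_m,\ldots,\rho_{r-1}$ to obtain an element $\lambda\in\La_{[i,m-1]}$. The set $\Omega\setminus O_i$ is preserved by the letters that remain and is fixed pointwise by those deleted. Hence $\varphi$ agrees with $\lambda$ on $\Omega\setminus O_i$. If $j<m$, then Hypothesis~\ref{hyp} gives $\varphi\in\G_{[i,j]}$.

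Now suppose that $i<m\leq j$, and let $O'$ be the orbit of $v$ under $\G_{[m,j]}$. The same deletion argument, applied to a word for $\varphi$ in $\rho_0,\ldots,\rho_j$, gives $\mu\in\G_{[m,j]}$ that agrees with $\varphi$ on $\Omega'\setminus O'$. Since $\lambda$ fixes $\Omega'\setminus O'$ pointwise and $\mu$ fixes $\Omega\setminus O_i$ pointwise, $\varphi$ agrees with $\lambda\mu$ outside $O_i\cup O'$. Both permutations are even, so
\[
\varphi(\lambda\mu)^{-1}\in\Alt(O_i\cup O')\leq\G_{[i,j]},
\]
by Lemma~\ref{lem:alt} applied to $\G_{[i,m-1]}$ and $\G_{[m,j]}$. As $\lambda\mu\in\G_{[i,j]}$, we conclude that $\varphi\in\G_{[i,j]}$.
\end{proof}

\section{Families of sggis on two rows}\label{sec:families}

Fix $m\geq3$, and let $\Omega$ consist of a top row $0^+,\ldots,m^+$ and a bottom row $0^-,\ldots,m^-$. Put $v=m^+$, and call $\{x^+,x^-\}$ \emph{column} $x$. The \emph{flip} of a set of columns exchanges the two points in each of those columns and fixes all other points. Let $z_k$ be the flip of columns $0,\ldots,k-1$, and let
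\[
s_k=\bigl(k^+,(k+1)^+\bigr)\bigl(k^-,(k+1)^-\bigr).
\]
We write $\Sigma(a,b)=\langle s_a,\ldots,s_{b-1}\rangle$ for the group of all row-preserving permutations of columns $a,\ldots,b$.

Each of our groups $\La=\langle\rho_0,\ldots,\rho_{m-1}\rangle$ is specified by an index $c$, a first generator $\rho_0$, and an involution $w$ supported on columns $0,\ldots,c-1$. The remaining generators are
\[
\rho_c=s_cw,\qquad \rho_k=s_k\quad(k\neq0,c).
\]
The data are as follows; the sets $B$ will be used in Lemma~\ref{lem:w}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
\La & c & \rho_0 & w & B\\ \hline
X_c & c\text{ even},\ 2\leq c\leq m-1 & s_0 & z_c & \{0^+,\ldots,c^+,(c+1)^-\}\\ \hline
Y & 2 & z_2 & s_0 & \{1^+,2^+,1^-,2^-\}\\ \hline
Z & 2 & z_2s_0 & s_0 & \{1^+,2^+,0^-,3^-\}\\ \hline
\end{array}
\]
In the notation of \cite{CM}, these groups are $\G(c-1,m-c+1)$, $Y(m)$ and $Z(m)$. Their permutation representation graphs are drawn in Figure~\ref{fig:halves}.

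\begin{figure}[ht]
\[
X_c\qquad
\vcenter{\xymatrix@C=2.2pc@R=1.5pc{
*+[o][F]{} \ar@{-}[r]^0 \ar@{-}[d]_c & *+[o][F]{} \ar@{.}[r] \ar@{-}[d]_c & *+[o][F]{} \ar@{-}[r]^{c-1} \ar@{-}[d]_c & *+[o][F]{} \ar@{-}[r]^c & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]^{m-1} & *+[o][F]{v}\\
*+[o][F]{} \ar@{-}[r]_0 & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]_{c-1} & *+[o][F]{} \ar@{-}[r]_c & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]_{m-1} & *+[o][F]{}
}}
\]
\[
Y\qquad
\vcenter{\xymatrix@C=2.2pc@R=1.5pc{
*+[o][F]{} \ar@{-}[r]^2 \ar@{-}[d]_0 & *+[o][F]{} \ar@{-}[r]^1 \ar@{-}[d]_0 & *+[o][F]{} \ar@{-}[r]^2 & *+[o][F]{} \ar@{-}[r]^3 & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]^{m-1} & *+[o][F]{v}\\
*+[o][F]{} \ar@{-}[r]_2 & *+[o][F]{} \ar@{-}[r]_1 & *+[o][F]{} \ar@{-}[r]_2 & *+[o][F]{} \ar@{-}[r]_3 & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]_{m-1} & *+[o][F]{}
}}
\]
\[
Z\qquad
\vcenter{\xymatrix@C=2.2pc@R=1.5pc{
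*+[o][F]{} \ar@{-}[r]^2 \ar@{-}[dr]_(0.25)0 & *+[o][F]{} \ar@{-}[r]^1 \ar@{-}[dl]^(0.25)0 & *+[o][F]{} \ar@{-}[r]^2 & *+[o][F]{} \ar@{-}[r]^3 & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]^{m-1} & *+[o][F]{v}\\
*+[o][F]{} \ar@{-}[r]_2 & *+[o][F]{} \ar@{-}[r]_1 & *+[o][F]{} \ar@{-}[r]_2 & *+[o][F]{} \ar@{-}[r]_3 & *+[o][F]{} \ar@{.}[r] & *+[o][F]{} \ar@{-}[r]_{m-1} & *+[o][F]{}
}}
\]
\caption{The three kinds of halves. An edge labeled $k$ joins two points exchanged by $\rho_k$.}
\label{fig:halves}
\end{figure}

Each $\La$ is an sggi, because $z_c$ commutes with $s_k$ for $k\neq c-1$, and the four-group $\langle s_0,z_2\rangle$ commutes with $s_k$ for $k\geq2$. It is even because $c$ is even, and it is transitive because its graph is connected. Also,
\begin{equation}\label{eq:fix}
\La_{[0,j]}\text{ fixes both points of column $x$ for every }x>j+1 .
\end{equation}
In particular, $\rho_0,\ldots,\rho_{m-2}$ fix $v$, so the setting of Section~\ref{sec:glue} applies.

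\begin{lemma}\label{lem:w}
Let $\La$ be $X_c$, $Y$ or $Z$, and let $B'$ be the complement of $B$ in columns $0,\ldots,c+1$.
\begin{enumerate}
\item[(a)] If $1\leq i\leq c<j\leq m-1$, then $\La_{[i,j]}=\langle w,s_i,\ldots,s_j\rangle$.
\item[(b)] The group $\La_{[0,c]}$ preserves the partition $\{B,B'\}$, and it does not contain $w$.
\item[(c)] If $\La=X_c$, then $(\rho_{c-1}\rho_c)^3=z_{c+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $w$ commutes with $s_c$ and $s_{c+1}$, we have $(\rho_c\rho_{c+1})^3=w^3(s_cs_{c+1})^3=w$.

(b) One reads from the table that $\rho_0,\ldots,\rho_{c-1}$ preserve $B$, while $\rho_c$ exchanges $B$ with $B'$. The element $w$ does neither, as it fixes $c^+\in B$ and sends $(c-1)^+\in B$ into $B'$.

(c) The element $s_{c-1}s_c$ cycles columns $c-1,c,c+1$, and $(s_{c-1}s_cz_c)^3$ is the product of the three conjugates of $z_c$ under this cycle. It therefore flips each of these columns once and each earlier column three times.
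\end{proof}

\begin{theorem}\label{thm:halves}
Each of the groups $X_c$, $Y$ and $Z$ satisfies Hypothesis~\ref{hyp}.
\end{theorem}

\begin{proof}
Let $1\leq i\leq j+1\leq m$, and suppose that $\varphi\in\La_{[0,j]}$ agrees with $\lambda\in\La_{[i,m-1]}$ outside $O_i$. We must show that $\varphi\in\La_{[i,j]}$.

\medskip
\noindent\emph{Case 1: $\La=X_c$ and $i<c$.}
Every element of $\La_{[i,m-1]}$ acts on columns $0,\ldots,i-1$ either trivially or as $z_i$. These columns thus lie outside $O_i$, and $\varphi$ also acts on them in one of these two ways. By \eqref{eq:fix}, $\varphi$ permutes columns $i,\ldots,j+1$. Each $\rho_k$ induces the transposition $(k,k+1)$ on the columns, so after multiplying $\varphi$ by an element of $\La_{[i,j]}$, we may assume that it is the flip of a set $I\subseteq\{0,\ldots,j+1\}$. This set has even size, and it contains either all or none of $0,\ldots,i-1$.

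Suppose that $j\leq c$. Since $B$ has exactly one point in each of columns $0,\ldots,c+1$, Lemma~\ref{lem:w}(b) forces $\varphi=1$ or $\varphi=z_{c+2}$. In the latter event $j=c$ by \eqref{eq:fix}, and $\varphi\in\La_{[i,c]}$ by Lemma~\ref{lem:w}(c).

Suppose that $j>c$. By Lemma~\ref{lem:w}(a), $\La_{[i,j]}$ contains $z_c$ and $\Sigma(i,j+1)$. So it contains $(z_cs_{c-1})^2$, which is the flip of $\{c-1,c\}$. Taking conjugates and products, we see that it contains the flip of every subset of $\{i,\ldots,j+1\}$ of even size. One of $\varphi$ and $\varphi z_c$ is such a flip, so $\varphi\in\La_{[i,j]}$.

\medskip
\noindent\emph{Case 2: $i\geq c$, or $\La$ is $Y$ or $Z$.}
Now $O_i$ lies in the top row, so $\varphi$ and $\lambda$ agree on the bottom row. Both commute with $z_{m+1}$, which exchanges the rows, and therefore $\varphi=\lambda$. Thus $\varphi$ is an element of $\La_{[i,m-1]}$ that fixes all points beyond column $j+1$.

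If $i>c$, then $\La_{[i,m-1]}=\Sigma(i,m)$, and so $\varphi\in\Sigma(i,j+1)=\La_{[i,j]}$.

If $i=c$, then $\La_{[c,m-1]}\leq\langle w\rangle\times\Sigma(c,m)$, and so $\varphi\in\langle w\rangle\times\Sigma(c,j+1)=\langle w\rangle\La_{[c,j]}$. For $j>c$, we have $w\in\La_{[c,j]}$ by Lemma~\ref{lem:w}(a). For $j\leq c$, we have $\varphi\notin w\La_{[c,j]}$, since $\varphi$ lies in $\La_{[0,c]}$ and $w$ does not. Either way, $\varphi\in\La_{[c,j]}$.

If $i<c$, then $\La$ is $Y$ or $Z$ and $i=1$. Here $\La_{[1,m-1]}\leq\Sigma(0,m)$, and so $\varphi\in\Sigma(0,j+1)$. For $j>2$ this group is $\La_{[1,j]}$, by Lemma~\ref{lem:w}(a). For $j\leq2$, Lemma~\ref{lem:w}(b) shows that $\varphi$ preserves the partition $\{\{1,2\},\{0,3\}\}$ of the first four columns. The stabilizer of this partition in $\Sigma(0,3)$ is the dihedral group of order $8$ generated by $\rho_1=s_1$ and $\rho_2=s_0s_2$. Its elements that fix column $3$ form $\langle\rho_1\rangle$, and only the identity fixes columns $2$ and $3$. Hence $\varphi\in\La_{[1,j]}$ for $j=2,1,0$ respectively.
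\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:double} and Theorems~\ref{thm:glue} and~\ref{thm:halves}, the doubles of $X_c$, $Y$ and $Z$ are self-dual string C-groups of rank $2m$. Each is the alternating group on $2(2m+2)-1=n$ points.

No two of them have the same type. For $X_c$, the type begins with $c-1$ entries equal to $3$, and the next entry is $6$ by Lemma~\ref{lem:w}(c). For $Y$ it begins with $4$, since $(z_2s_1)^2$ is the flip of $\{1,2\}$. For $Z$ it begins with $3,4$, since the flip $z_1$ conjugates $\rho_0\rho_1$ to $s_0s_1$, and $\rho_1\rho_2=s_1s_0s_2$ has order $4$. As there are $\lfloor\frac{m-1}{2}\rfloor$ choices for $c$, we have found
\[
\left\lfloor\frac{m-1}{2}\right\rfloor+2=\left\lfloor\frac{n+9}{8}\right\rfloor
\]
pairwise non-isomorphic representations.
\end{proof}

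We remark that Hypothesis~\ref{hyp} is also necessary for the double $\G$ to be a string C-group. Indeed, if $\varphi$ and $\lambda$ are as in the hypothesis, then $\varphi\lambda^{-1}\in\Alt(O_i)$. This group is trivial when $i=m$, and otherwise it lies in $\G_{[i,r-1]}$ by Lemma~\ref{lem:alt}. So $\varphi\in\G_{[0,j]}\cap\G_{[i,r-1]}$, and the intersection condition gives $\varphi\in\La_{[i,j]}$.

Cunningham and Mixer ask whether their examples are the only ones of this rank when $n\equiv3\pmod4$ \cite[Open Problem 1]{CM}. We do not answer this. By the remark above, the part of their question that concerns doubles can be stated in terms of one half alone.

\medskip
\noindent\textbf{Open Problem.}
Which even transitive sggis of rank $m$ and degree $2m+2$, with a point $v$ fixed by $\rho_0,\ldots,\rho_{m-2}$, satisfy Hypothesis~\ref{hyp}?

\end{document}
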